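\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Vectorial Dual-Bent Functions, Walsh Spectra and Partitions with Prescribed Character Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vectorial dual-bent function comes with a permutation $\sigma$ that records how duality acts on its components. The identity permutation leads to bent partitions and partial difference sets. We determine which permutations, Walsh spectra and character tables occur when the number of variables is free. First, for $p=2$ every permutation belongs to a vectorial dual-bent function, and for $p=3$ exactly those with $\sigma(-c)=-\sigma(c)$ do. For every prime $p$ we find all permutations belonging to functions of $l$-form. Second, we characterize the joint distributions of a tuple of functions and of its Walsh transforms, up to $p$-th roots of unity. For one $p$-ary function in an even number of variables, Parseval's identity is the only restriction apart from the obvious one on denominators. Third, we characterize the rational character tables of partitions of $V_n^{(p)}$ that have the shape of a normal bent partition: they are given by all orthogonal matrices over $\mathbb{Z}[1/p]$ that fix the all-one vector and the distinguished coordinate. Bent partitions of Latin square type correspond to the identity matrix. This gives translation association schemes with prescribed eigenmatrices and projective codes with prescribed normalized weights.
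\end{abstract}

\section{Introduction}

A vectorial bent function $F:V_n^{(p)}\to V_s^{(p)}$ is vectorial dual-bent if $(F_c)^*=G_{\sigma(c)}$ for a vectorial bent function $G$ and a permutation $\sigma$ of $V_s^{(p)}\setminus\{0\}$. The notion is due to \c{C}e\c{s}melio\u{g}lu, Meidl and Pott \cite{CMP}. Together with the signs of the Walsh transforms, $\sigma$ governs the character sums of the preimage sets $D_{F,i}$, and hence the partial difference sets and association schemes obtained from $F$ \cite{WF,AKMO}. In the constructions known to us, $\sigma$ is a power map of $\F_{p^s}^*$ up to linear maps.

Wang, Fu and Wei \cite{WFW} studied the case in which $\sigma$ is the identity and all components are weakly regular with the same sign $\varepsilon$. They characterized these functions by the formula
\begin{equation}\label{eq:A}
\chi_u(D_{F,i})=p^{n-s}\delta_0(u)+\varepsilon p^{n/2}\big(\delta_i(G(-u))-p^{-s}\big),
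\end{equation}
and used it to connect them with partial difference sets and with the bent partitions of Anbar and Meidl \cite{AM}. The associated schemes are amorphic \cite{AKM,WFWY}. The depth of a bent partition is now known to be a power of $p$ \cite{WWF,Wu}, and there are further constructions \cite{KP} and a plateaued variant \cite{WWFLL}. A parallel line of work builds functions with particular few-valued Walsh spectra, see for instance \cite{HPZ,ZLQ}. Each of these constructions realizes one special pattern of character sums.

We consider the underlying existence question: which patterns are possible at all? We answer it in three settings.
\begin{itemize}
\item Theorem \ref{thm:sigma} determines the permutations $\sigma$. It covers all vectorial dual-bent functions for $p\le3$, and those of $l$-form for every $p$. For $p=2$ every permutation occurs.
\item Theorem \ref{thm:orbit} determines all pairs formed by the value distribution of a vector-valued function and that of its normalized Walsh transform, with values taken up to $p$-th roots of unity.
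\item Theorem \ref{thm:exact} treats exact rational values, for functions that are constant on a subspace of half dimension. It implies Theorem \ref{thm:table}, which determines the matrices that can replace the identity matrix in \eqref{eq:A} with $\varepsilon=1$.
\end{itemize}
In each case the evident necessary conditions are sufficient. The dimensions $n$ that we obtain are very large, and we say nothing about the smallest possible $n$.

Two ideas are borrowed. We describe a function by an array whose rows and columns are Walsh spectra, as in Agievich's bent rectangles \cite{Ag}. We also place the points of a configuration in prescribed cyclotomic classes, following Wilson \cite{Wi}. The new step is Theorem \ref{thm:linear}: two applications of the second idea reconcile any two linear structures on the same set that have the same scalar multiplication.

Section II contains notation and two interpolation lemmas. Section III constructs the arrays and the vectorial dual-bent functions. Section IV treats Walsh spectra, Section V treats partitions, and Section VI concludes.

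\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $p$ is a prime, $\zeta=e^{2\pi\sqrt{-1}/p}$ and $R=\mathbb{Z}[1/p]$. For $a\in\F_p^*$, $\gamma_a$ is the automorphism of $\Q(\zeta)$ with $\gamma_a(\zeta)=\zeta^a$.
\item A \emph{space} is a finite vector space over $\F_p$ with a nondegenerate symmetric bilinear form $\ip{\cdot}{\cdot}$, and $V_n^{(p)}$ is a space of dimension $n$. The words linear and affine refer to $\F_p$. The adjoint of $L$ is $L^\top$. It is surjective if $L$ is injective.
\item A map between sets with an action of $\F_p^*$ is \emph{homogeneous} if it commutes with that action.
\item $\chi_u(D)=\sum_{x\in D}\zeta^{\ip ux}$, $D_{F,i}=F^{-1}(i)$, and $\delta_i$ is the indicator function of $\{i\}$.
\item For $\varphi:V_n^{(p)}\to\mathbb{C}^d$ we put
\[
W_\varphi(u)=\sum_x\varphi(x)\zeta^{-\ip ux},\qquad \widehat\varphi=p^{-n/2}W_\varphi,\qquad \widetilde\varphi=p^{-n}W_\varphi .
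\]
Thus $\varphi(x)=\sum_u\widetilde\varphi(u)\zeta^{\ip ux}$. We call $\widetilde\varphi(u)$ the \emph{coefficient} at frequency $u$.
\item A \emph{distribution} is a finitely supported probability measure whose weights lie in $R$. The point mass at $v$ is $[v]$.
\end{itemize}
For a space $X$ and an array $A:X\times X\to\mathbb{C}^d$, orthogonality of characters gives
\begin{equation}\label{eq:array}
\varphi(x,y)=\sum_bA(x,b)\zeta^{\ip by}\quad\Longrightarrow\quad\widehat\varphi(u,b)=\sum_xA(x,b)\zeta^{-\ip ux}.
\end{equation}
We say that the cell $(x,b)$ lies in \emph{row} $x$ and \emph{column} $b$.

\subsection{Vectorial dual-bent functions}

For $f:V_n^{(p)}\to\F_p$ we write $W_f$ for $W_{\zeta^f}$. The function $f$ is \emph{bent} if $|W_f|=p^{n/2}$ everywhere. Then $W_f(u)=\varepsilon(u)p^{n/2}\zeta^{f^*(u)}$ with $\varepsilon(u)^4=1$, where we take $\varepsilon(u)=1$ if $p=2$ \cite{KSW}. This defines the \emph{dual} $f^*$. If $\varepsilon$ is identically $1$, then $f$ is \emph{regular}, and $f^*$ is bent by inversion. A function $F:V_n^{(p)}\to V_s^{(p)}$ is \emph{vectorial bent} if its components $F_c=\ip cF$, $c\ne0$, are bent. It is of \emph{$l$-form} if $F(ax)=a^lF(x)$ for $a\in\F_p^*$.

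\begin{definition}[\cite{CMP}]
Let $F,G:V_n^{(p)}\to V_s^{(p)}$ be vectorial bent, and let $\sigma$ be a permutation of $V_s^{(p)}\setminus\{0\}$ with $(F_c)^*=G_{\sigma(c)}$ for all $c\neq0$. Then $F$ is \emph{vectorial dual-bent}, and we say that $\sigma$ \emph{belongs to} $F$.
\end{definition}

\subsection{Two interpolation lemmas}

We need the Kornblum--Artin theorem \cite[Theorem 4.8]{Ro}: for a fixed nonconstant $m\in\F_q[t]$ and all large $k$, every invertible residue class modulo $m$ contains a monic irreducible polynomial of degree $k$.

\begin{lemma}\label{lem:norm}
Let $q$ be a power of $p$, let $k\equiv1\pmod{q-1}$ be large in terms of $q$, and let $N:\F_{q^k}\to\F_q$ be the norm. For every homogeneous $h:\F_q^*\to\F_q^*$ there is a linear injection $g:\F_q\to\F_{q^k}$ with $N(g(v))=h(v)$ for all $v\ne0$. Also, $N(v)=v$ for $v\in\F_q$.
\end{lemma}

\begin{proof}
On $\F_q$ we have $N(v)=v^k=v$. The quotient $h(v)/v$ depends only on $v^{p-1}$. The Kornblum--Artin theorem with $m=t^q-t$ therefore gives a monic irreducible $P$ of degree $k$ with $P(v^{p-1})=h(v)/v$ for all $v\ne0$. Let $\theta$ be a root of $P$, and put $g(v)=v^p-\theta v$. Then $N(g(v))=N(v)N(v^{p-1}-\theta)=vP(v^{p-1})=h(v)\ne0$.
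\end{proof}

\begin{lemma}\label{lem:ring}
Let $S\ne0$ and $I$ be spaces, and let $h:S\to I$ satisfy $h(0)=0$. There are a finite commutative nilpotent $\F_p$-algebra $J$, a linear injection $g:S\to J$ and a group homomorphism $\lambda:1+J\to I$ such that $\lambda(1+g(v))=h(v)$ for all $v$.
\end{lemma}

\begin{proof}
Identify $S$ with $\F_q$. Take $J=t\F_q[t]/(t^{pq})$ and $g(v)=vt$. Consider a product $\prod_{v\ne0}(1+vt)^{n_v}$ with $0\le n_v<p$ and some $n_v\neq0$. It is a polynomial of degree less than $pq$ with nonzero derivative, so it has a term whose exponent is prime to $p$. No $p$-th power in $1+J$ has such a term. Hence the elements $1+vt$, $v\ne0$, are independent in the $\F_p$-vector space $(1+J)/(1+J)^p$, and $\lambda$ can be prescribed on them.
\end{proof}

\section{Constructing vectorial dual-bent functions from permutations}

We first build an array in which a label varies linearly along every row, while its image under a given permutation varies linearly along every column.

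\begin{theorem}\label{thm:linear}
Let $q$ be a power of $p$, let $M$ be prime to $p$, and let $\F_p^*$ act on $\E=\{1,\dots,M\}\times\F_q^*$ through the second factor. There are arbitrarily large fields $X=\F_Q$ with the following property. For every homogeneous permutation $\sigma$ of $\E$ and every homogeneous $\kappa:\E\to\F_q^*$, there are a set $T\subseteq X^*\times X^*$, a labelling $\ell:T\to\E$ and a homogeneous $\alpha:X^*\to\F_q^*$ such that:

(1) For each $x\ne0$ there are an index $i$ and a linear injection $L_x:\F_q\to X$ such that the cells of $T$ in row $x$ are $(x,L_xv)$, $v\ne0$, and $\ell(x,L_xv)=(i,v)$.

(2) For each $b\ne0$ there are an index $j$ and a linear injection $L'_b:\F_q\to X$ such that the cells of $T$ in column $b$ are $(L'_bw,b)$, $w\ne0$, and $\sigma(\ell(L'_bw,b))=(j,w)$. Each $j$ occurs for $(Q-1)/M$ columns.

(3) $\kappa(\ell(x,b))=\alpha(x)\alpha(b)$ for all $(x,b)\in T$.
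\end{theorem}

\begin{proof}
Choose a power $q_1>1$ of $q$ with $q_1\equiv1\pmod{M(q-1)}$. Replacing $(\E,\sigma,\kappa)$ by several disjoint copies, we may assume that $M=(q_1-1)/(q-1)$. Let $\theta_1,\dots,\theta_M$ represent $\F_{q_1}^*/\F_q^*$, and identify $(i,v)$ with $\theta_iv$. Then $\E=\F_{q_1}^*$.

Lemma \ref{lem:norm} gives an extension $K$ of $\F_{q_1}$, with norm $N$, and a linear injection $g:\F_{q_1}\to K$ with $N(g(e))=\sigma(e)$. For $z\in K^*$ put $e(z)=\sigma^{-1}(N(z))$. There are unique $\xi,\eta$ of norm $1$ such that
\[
z=\xi\, g(e(z))=\eta\,\sigma(e(z)).
\]
So $K^*$ has two partitions, one into the blocks $\xi g(\theta_i\F_q^*)$ and one into the blocks $\eta\theta_j\F_q^*$. Each has $|K^*|/(q-1)$ blocks. Let $\mathcal R$ be a set of representatives for $K^*/\F_q^*$, and index the blocks of each partition bijectively by $\mathcal R$. Let $r(z)$ and $r'(z)$ be the indices of the two blocks containing $z$.

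The blocks are invariant under $\F_p^*$, so $z\mapsto r(z)r'(z)\kappa(e(z))$ is homogeneous. A second application of Lemma \ref{lem:norm} gives an extension $X$ of $K$, with norm $N'$, and a linear injection $g':K\to X$ such that
\[
N'(g'(z))=r(z)r'(z)\kappa(e(z)).
\]
The degrees of both extensions can be chosen independently of $\sigma$ and $\kappa$. For $x\in X^*$ write $N'(x)=\bar x\,\alpha(x)$ with $\bar x\in\mathcal R$ and $\alpha(x)\in\F_q^*$. The map $\alpha$ is homogeneous. Define
\[
T=\{(x,b): xb=g'(z)\text{ and }\bar x=r(z)\text{ for some }z\in K^*\},\qquad \ell(x,b)=e(z).
\]

If $xb=g'(z)$, then $\bar x\,\bar b\,\alpha(x)\alpha(b)=r(z)r'(z)\kappa(e(z))$. Reducing modulo $\F_q^*$ shows that $\bar x=r(z)$ if and only if $\bar b=r'(z)$. In that case (3) follows.

Row $x$ thus corresponds to the block $\xi g(\theta_i\F_q^*)$ of index $\bar x$, and (1) holds with $L_xv=g'(\xi g(\theta_iv))/x$. Column $b$ corresponds to the block $\eta\theta_j\F_q^*$ of index $\bar b$, and (2) holds with $L'_bw=g'(\eta\theta_jw)/b$. The indices $j$ occur equally often because $b\mapsto\bar b$ has fibres of equal size.
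\end{proof}

The same two steps give an affine version with no exceptional row or column.

\begin{theorem}\label{thm:affine}
Let $S\ne0$ be a space, $\sigma$ a permutation of $S$, and $\kappa:S\to\F_p$ a function. There are a space $X$, a set $T\subseteq X\times X$, a labelling $\ell:T\to S$ and functions $\alpha,\beta:X\to\F_p$ such that:

(1) The cells of $T$ in each row $x$ are $(x,L_xv)$, $v\in S$, with label $v$, for an affine injection $L_x$.

(2) The cells of $T$ in each column $b$ are $(L'_b\sigma(v),b)$, $v\in S$, with label $v$, for an affine injection $L'_b$.

(3) $\kappa(\ell(x,b))=\alpha(x)+\beta(b)$ on $T$.
\end{theorem}

\begin{proof}
Subtracting constants, we may assume that $\sigma(0)=0$ and $\kappa(0)=0$. Apply Lemma \ref{lem:ring} to the function $(v,w)\mapsto\sigma(v)+w$ on $S\times S$. Every $z\in1+J$ has unique expressions
\[
z=\xi(1+g(v,0))=\eta(1+g(0,w)),\qquad \xi,\eta\in\ker\lambda,
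\]
and $w=\sigma(v)=\lambda(z)$. Write $v=v(z)$. Choose a bijection from the $p$-group $\ker\lambda$ to a space $I$ that sends $1$ to $0$. Let $r(z),r'(z)\in I$ be the images of $\xi,\eta$.

Apply Lemma \ref{lem:ring} again, now on the space $J$. It gives an affine injection $g':1+J\to1+J'$ and a homomorphism $(\lambda',\alpha):1+J'\to I\times\F_p$ with
\[
\lambda'(g'(z))=r(z)+r'(z),\qquad \alpha(g'(z))=\kappa(v(z)).
\]
Take $X=1+J'$, identified with the space $J'$, and $\beta=\alpha$. Let $T$ consist of the cells with $xb=g'(z)$ and $\lambda'(x)=r(z)$, labelled by $v(z)$. Given the first condition, the second is equivalent to $\lambda'(b)=r'(z)$. So $\xi$ is fixed along a row and $\eta$ is fixed along a column. The required maps are $L_xv=x^{-1}g'(\xi(1+g(v,0)))$ and $L'_bw=b^{-1}g'(\eta(1+g(0,w)))$.
\end{proof}

We can now classify the permutations.

\begin{theorem}\label{thm:sigma}
Let $\sigma$ be a permutation of $V_s^{(p)}\setminus\{0\}$, and let $1\le l\le p-1$. The following are equivalent.

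(1) $\sigma$ belongs to a vectorial dual-bent function $F:V_n^{(p)}\to V_s^{(p)}$ of $l$-form, for some $n$.

(2) There is an integer $t$ with $t(1-l)\equiv1\pmod{p-1}$ such that $\sigma(ac)=a^t\sigma(c)$ for all $a\in\F_p^*$ and all $c\neq0$.

If (2) holds, such an $F$ with regular components exists for infinitely many even $n$. For $p=2$, every permutation belongs to a vectorial dual-bent function. For $p=3$, $\sigma$ belongs to a vectorial dual-bent function if and only if $\sigma(-c)=-\sigma(c)$ for all $c$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Statement (2) is empty for $p=2$, so let $p$ be odd and put $f=F_c$. The number $\varepsilon(u)p^{n/2}$ has a rational square, so $\gamma_a$ changes at most its sign. Applying $\gamma_a$ to $W_f(u)$ gives
\begin{equation}\label{eq:gal}
(af)^*(au)=af^*(u).
\end{equation}
The function $a^lf(x)=f(ax)$ has dual $f^*(u/a)$. Together with \eqref{eq:gal}, this gives $f^*(a^{l-1}u)=a^lf^*(u)$. Since $f^*=G_{\sigma(c)}$ is not the zero function, $a^{l-1}=1$ forces $a=1$. Hence there is $t$ with $t(1-l)\equiv1\pmod{p-1}$. Replacing $a$ by $a^t$, we get $f^*(u/a)=a^{t-1}f^*(u)$, and then $(af)^*=a^tf^*$ by \eqref{eq:gal}. Thus $G_{\sigma(ac)}=G_{a^t\sigma(c)}$, and (2) follows because distinct components of $G$ are distinct functions.

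$(2)\Rightarrow(1)$: Identify $V_s^{(p)}$ with $\F_q$, and choose a homogeneous $\kappa:\F_q^*\to\F_p^*$. Then $\rho(c)=\kappa(c)^{1-t}\sigma(c)$ is a homogeneous permutation. Apply Theorem \ref{thm:linear} to $\rho$ and $\kappa$, with $M=1$. Put $\tau(0)=0$ and $\tau(x)=\kappa(\alpha(x))^{t-1}x$. The map $\tau$ preserves every line through $0$ and satisfies $\tau(ax)=a^t\tau(x)$, so it permutes $X$.

Let $(x,b)\in T$ have label $c$. Then $x=L'_b\rho(c)$ and $\kappa(\alpha(x))=\kappa(c)\kappa(\alpha(b)^{-1})$. Hence
\[
\tau(x)=L''_b\sigma(c),\qquad\text{where } L''_b=\kappa(\alpha(b)^{-1})^{t-1}L'_b .
\]
Put $L_0=L''_0=0$, and define $F,G:X\times X\to V_s^{(p)}$ by
\[
F(\tau(x),y)=L_x^\top y,\qquad G(u,b)=-(L''_b)^\top u .
\]
For $c\ne0$ and $b\in X$ there is exactly one $x$ with $L_xc=b$, since each nonzero column contains each label once. Therefore
\[
W_{F_c}(u,b)=Q\sum_{x:\,L_xc=b}\zeta^{-\ip u{\tau(x)}}=Q\,\zeta^{G_{\sigma(c)}(u,b)}.
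\]
So $F_c$ is regular bent with dual $G_{\sigma(c)}$, and $G$ is vectorial bent. If $(x,b)$ has label $c$, then $(ax,b)$ has label $ac$. Thus $L_{ax}=a^{-1}L_x$ and $F(a^t\tau(x),a^ty)=a^{t-1}F(\tau(x),y)$. Since $t-1\equiv tl\pmod{p-1}$, $F$ is of $l$-form.

Finally let $p=3$. Sufficiency of $\sigma(-c)=-\sigma(c)$ is the case $l=2$, $t=1$. Conversely, let $\sigma$ belong to any vectorial dual-bent function. By \eqref{eq:gal}, the linear involution $g(u)\mapsto-g(-u)$ sends $G_{\sigma(c)}$ to $G_{\sigma(-c)}$. It therefore acts on the space of components of $G$ without nonzero fixed vectors, and so it acts as $-1$.
\end{proof}

\begin{remark}
For $p=2$, Theorem \ref{thm:sigma} realizes at least $(2^s-1)!/2^{2s^2}$ permutations that are inequivalent under composition with linear maps on both sides. There are fewer than $2^s$ power maps.
\end{remark}

\section{Relations between value distributions and Walsh spectra}

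In this section we identify a vector $v\in\Q(\zeta)^d$ with $\zeta v$, so distributions are distributions on orbits. Write $\mu\sim\nu$ if there are an even $n$ and a function $\varphi$ on $V_n^{(p)}$ such that the values of $\varphi$ have distribution $\mu$ and those of $\widehat\varphi$ have distribution $\nu$.

\begin{lemma}\label{lem:equiv}
The relation $\sim$ is an equivalence relation. If $\pi_i\sim\pi_i'$ and $0\le\epsilon_i\in R$ for finitely many $i$, and $\mu\ge\sum_i\epsilon_i\pi_i$, then $\mu\sim\mu+\sum_i\epsilon_i(\pi'_i-\pi_i)$.
\end{lemma}

\begin{proof}
For functions $\varphi_x$, $x\in V_r^{(p)}$, on a common space, the function $\zeta^{\ip xy}\varphi_x(z)$ has normalized transform $\zeta^{-\ip uv}\widehat{\varphi_v}(w)$ at $(u,v,w)$. Taking all $\varphi_x$ equal shows that the dimension of a witness can be raised by any even number. The general case then shows that $\sim$ respects convex combinations with weights in $R$. Since $[v]\sim[v]$, reflexivity and the last assertion follow. Symmetry follows from inversion.

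For transitivity, let $\varphi_1,\varphi_2$ have the same distribution. We may assume that both are defined on $S=V_n^{(p)}$, with $n>0$ even. Choose a permutation $\sigma$ and a function $\kappa$ such that $\varphi_2(\sigma(v))=\zeta^{\kappa(v)}\varphi_1(v)$, and apply Theorem \ref{thm:affine}. On a cell of $T$ with label $v$ put
\[
A(x,b)=p^{-n/2}\zeta^{\alpha(x)}\varphi_1(v)=p^{-n/2}\zeta^{-\beta(b)}\varphi_2(\sigma(v)),
\]
and put $A=0$ outside $T$. In \eqref{eq:array}, each $\varphi(x,\cdot)$ is the composition of $\widehat{\varphi_1}$ with a linear surjection, up to powers of $\zeta$. The same holds for $\widehat\varphi(\cdot,b)$ and $\widehat{\varphi_2}$. So the distributions of $\widehat{\varphi_1}$ and $\widehat{\varphi_2}$ are related.
\end{proof}

\begin{theorem}\label{thm:orbit}
We have $\mu\sim\nu$ if and only if the supports of $\mu$ and $\nu$ generate the same $R[\zeta]$-module $\Lambda$ and
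\begin{equation}\label{eq:gram}
\sum_v\mu(v)\,v\bar v^{\top}=\sum_v\nu(v)\,v\bar v^{\top}.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from inversion and Parseval's identity. We prove sufficiency in three steps.

\emph{Step 1: every finite subset of $\Lambda$ lies in the support of some $\mu'\sim\mu$.} Let $\Lambda'$ be the union of the supports of all $\mu'\sim\mu$. By taking convex combinations, any finite subset of $\Lambda'$ lies in one such support. If $\varphi:\F_p^2\to\Lambda'$, Lemma \ref{lem:equiv} lets us replace a small multiple of the distribution of $\varphi$ by that of $\widehat\varphi$. So $\widehat\varphi$ also takes values in $\Lambda'$. The constant function $v$ gives $pv,0\in\Lambda'$. The function with values $v,w,0,\dots,0$ then gives $(v+w)/p\in\Lambda'$. Hence $\Lambda'$ is closed under addition and under multiplication by $p^{\pm1}$ and $\zeta$. Since $-1=\zeta+\dots+\zeta^{p-1}$, it contains $\Lambda$.

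\emph{Step 2: $\nu-\mu$ is an $R$-linear combination of differences $\pi'-\pi$, where $\pi\sim\pi'$ are supported in $\Lambda$.} Take the free $R$-module on the orbits in $\Lambda$, modulo these differences. Let $h(v)$ be the class of $[v]-[0]$. Every $\varphi:\F_p^2\to\Lambda$ satisfies $\sum_xh(\varphi(x))=\sum_uh(\widehat\varphi(u))$. A constant function gives $h(pv)=p^2h(v)$. If $\varphi$ has sum zero, adding $v$ to it changes only $\widehat\varphi(0)$, from $0$ to $pv$. For such $\varphi$ we therefore have
\[
\sum_xh(v+\varphi(x))=p^2h(v)+\sum_xh(\varphi(x)).
\]
Use this with the value lists $(w,w',-w-w',0,\dots,0)$ and $(w+w',-w-w',0,\dots,0)$, and subtract. The result says that the symmetric function $B(v,w)=h(v+w)-h(v)-h(w)$ satisfies
\[
B(v+w,w')=B(v,w')+B(w,w').
\]
So $B$ is $R$-bilinear. From $h(\zeta v)=h(v)$ we get $B(zv,w)=B(v,\bar zw)$ for $z\in R[\zeta]$. Expanding $0=h(v+\zeta v+\dots+\zeta^{p-1}v)$ gives
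\[
h(v)=B(\theta v,v),\qquad \theta=-p^{-1}\sum_{0\le i<j<p}\zeta^{i-j}\in R[\zeta].
\]
Thus $h(v)$ is an $R$-linear function of $v\otimes\bar v\in\Lambda\otimes_{R[\zeta]}\bar\Lambda$. The module $\Lambda$ is finitely generated and torsion-free over a Dedekind domain, hence projective. So this tensor product is torsion-free, and $v\otimes\bar w\mapsto v\bar w^\top$ is injective on it. Now \eqref{eq:gram} gives $\sum_v(\nu(v)-\mu(v))h(v)=0$, as required.

\emph{Step 3.} Write $\nu-\mu=\sum_ic_i(\pi'_i-\pi_i)$ as in Step 2. By symmetry we may take $c_i>0$. By Step 1, choose $\mu'\sim\mu$ whose support contains those of all $\pi_i$. Fix $\lambda\in R\cap(0,1)$, and put
\[
\mu_k=\lambda\mu'+(1-\lambda)\big(\mu+kp^{-j}(\nu-\mu)\big),\qquad 0\le k\le p^j.
\]
Every $\mu_k$ is at least $\lambda\mu'$. For large $j$, Lemma \ref{lem:equiv} therefore gives $\mu_k\sim\mu_{k+1}$ for all $k<p^j$. Hence $\mu\sim\lambda\mu+(1-\lambda)\nu$. Exchanging $\mu$ with $\nu$ and $\lambda$ with $1-\lambda$ shows that $\nu$ is equivalent to the same distribution.
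\end{proof}

\begin{corollary}\label{cor:walsh}
A distribution $\nu$ on $R[\zeta]$, with values taken up to powers of $\zeta$, is the distribution of $p^{-n/2}W_f$ for some even $n$ and some $f:V_n^{(p)}\to\F_p$ if and only if $\sum_w\nu(w)|w|^2=1$.
\end{corollary}

\begin{proof}
Take $\mu=[1]$ in Theorem \ref{thm:orbit}. The equation $\sum_w\nu(w)\bar w\,w=1$ already shows that the support of $\nu$ generates $R[\zeta]$.
\end{proof}

\begin{example}
For some even $n$ there is a Boolean function with $|W_f|=2^{n/2-1}$ at exactly $7/8$ of the points and $|W_f|=5\cdot2^{n/2-1}$ at all others.
\end{example}

\section{Constructing partitions from character tables}

The indicator functions of a partition cannot be multiplied by roots of unity, so Theorem \ref{thm:orbit} does not apply to them directly. From now on, vectors are no longer identified with their multiples by $\zeta$.

For a $\Q^d$-valued function $\psi$ on a space, let $\Sigma(\psi)$ be the multiset of its nonzero coefficients. Composing $\psi$ with a linear surjection changes neither $\Sigma(\psi)$ nor the distribution of $\psi$. Also $\widetilde\psi(av)=\gamma_a\widetilde\psi(v)$, so $\Sigma(\psi)$ is Galois invariant. For a multiset $E$, we write $kE$ when the multiplicities are multiplied by $k$, and $z*E$ when the elements are multiplied by $z$.

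We use the following matching argument twice. Suppose that $f,f':\E\to\Q(\zeta)^d$ have the same multiset of values, and that $f(ae)=\gamma_af(e)$ and $f'(ae)=\gamma_af'(e)$. Then $f'\circ\sigma=f$ for a homogeneous permutation $\sigma$. Indeed, choose $e,e'$ with $f(e)=f'(e')$, send $ae$ to $ae'$ for all $a$, delete these two orbits and repeat.

\begin{definition}
A function $\varphi:V_n^{(p)}\to\Q^d$, with $n>0$ even, \emph{realizes} $(\mu,\nu,a_0)$ if there is a subspace $Y$ of dimension $n/2$ such that $\varphi=a_0$ on $Y$ and $\widehat\varphi=a_0$ on $Y^\perp$, while $\varphi$ has distribution $\mu$ outside $Y$ and $\widehat\varphi$ has distribution $\nu$ outside $Y^\perp$.
\end{definition}

Such a function satisfies $\varphi(ax)=\varphi(x)$ for $a\in\F_p^*$ whenever $\nu$ is supported in $\Q^d$, because then $\widehat\varphi(au)=\gamma_a\widehat\varphi(u)=\widehat\varphi(u)$.

\begin{lemma}\label{lem:match}
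Let $\mu,\nu$ be distributions on $\Q^d$ with mean zero, and let $M$ be prime to $p$. Suppose that $\psi_1,\dots,\psi_M$ have distribution $\mu$, that $\psi'_1,\dots,\psi'_M$ have distribution $\nu$, and that $\sum_i\Sigma(\psi_i)=\sum_j\Sigma(\psi'_j)$. Then, for every $a_0\in\Q^d$, the triple $(\mu,\nu,a_0)$ is realized for infinitely many $n$.
\end{lemma}

\begin{proof}
We may assume that all the functions are defined on $\F_q$. Match $f(i,v)=\widetilde{\psi_i}(v)$ with $f'(j,w)=\widetilde{\psi'_j}(w)$, and apply Theorem \ref{thm:linear} to the resulting $\sigma$ and any $\kappa$. Put $A=f\circ\ell$ on $T$, $A(0,0)=a_0$, and $A=0$ elsewhere. For $x,b\ne0$, formula \eqref{eq:array} gives
\[
\varphi(x,y)=\psi_i(L_x^\top y),\qquad\widehat\varphi(u,b)=\psi'_j(-(L'_b)^\top u).
\]
It also gives $\varphi(0,y)=\widehat\varphi(u,0)=a_0$. Take $Y=\{0\}\times X$.
\end{proof}

The next lemma regroups the coefficients of a function into columns of our choice.

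\begin{lemma}\label{lem:feed}
Let $\psi$ be $\Q^d$-valued with mean zero. Let $\Theta_1,\dots,\Theta_k$ be nonzero functions on spaces, possibly of dimension zero, whose nonzero values together form $\Sigma(\psi)$. Let $q$ be large, and let $X=\F_Q$ be as in Theorem \ref{thm:linear} with $M=p-1$. Then there are functions $\psi_x$, $x\in X^*$, on a common space, each with the distribution of $\psi$, with the following property. As the frequency $c$ varies, the nonzero functions $x\mapsto\widetilde{\psi_x}(c)$ consist of $(Q-1)/(p-1)$ copies of $\gamma_a\Theta_j$ for each pair $(a,j)$. Each copy is placed by an affine bijection on an affine subspace of $X$ not containing $0$, and vanishes elsewhere.
\end{lemma}

\begin{proof}
Regard $\psi$ as a function on $\F_q$. Identify the domains of the $\Theta_j$ with disjoint affine subspaces $D_j$ of one affine hyperplane of $\F_q$ that avoids $0$. The sets $aD_j$ are then pairwise disjoint. Choose $v_j\in D_j$. Put $f(i,v)=\widetilde\psi(v)$ for all $i$, and put
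\[
f'(1,aw)=\gamma_a\Theta_j(w),\qquad \kappa'(1,aw)=av_j\qquad(w\in D_j,\ a\in\F_p^*).
\]
At all other points of $\E$ put $f'(i,w)=0$ and $\kappa'(i,w)=w$. The nonzero values of both $f$ and $f'$ form $(p-1)\Sigma(\psi)$. Match them by $\sigma$, and apply Theorem \ref{thm:linear} with $\kappa=\kappa'\circ\sigma$.

On tuples $y=(y_z)_{z\in\F_q^*}$ with $y_z\in X$, define $\psi_x(y)=\psi(L_x^\top y_{\alpha(x)})$. A frequency with a nonzero coefficient has exactly one nonzero entry, say $b$ in position $z$. The coefficient of $\psi_x$ there is $f(\ell(x,b))$ if $(x,b)\in T$ and $\alpha(x)=z$, and is zero otherwise. It can be nonzero only if column $b$ has index $1$. For $x=L'_bw$, the condition $\alpha(x)=z$ then means $\kappa'(1,w)=z\alpha(b)$. If $z\alpha(b)=av_j$, we obtain $\gamma_a\Theta_j$ on $L'_b(aD_j)$. For all other $z$ we obtain zero. There are $(Q-1)/(p-1)$ columns of index $1$.
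\end{proof}

\begin{theorem}\label{thm:exact}
Let $\mu,\nu$ be distributions on $\Q^d$ with mean zero, and let $a_0$ lie in both supports. Then $(\mu,\nu,a_0)$ is realized if and only if the two supports generate the same $R$-module and
\[
\sum_v\mu(v)vv^\top=\sum_v\nu(v)vv^\top .
\]
In that case it is realized for infinitely many $n$.
\end{theorem}

\begin{proof}
Necessity follows from inversion and Parseval's identity. For sufficiency we produce the functions required in Lemma \ref{lem:match}. The case $\mu=\nu=[0]$ is trivial and is excluded.

The \emph{concatenation} of functions $\phi_z$, indexed by a space $Z$, is the function $(z,(y_{z'})_{z'\in Z})\mapsto\phi_z(y_z)$. Its distribution is the average of their distributions. Its nonzero coefficients are those of the function $z\mapsto\widetilde{\phi_z}(0)$, together with the nonzero vectors among
\begin{equation}\label{eq:concat}
|Z|^{-1}\zeta^{-\ip uz}\widetilde{\phi_z}(b),\qquad u,z\in Z,\ b\ne0.
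\end{equation}

\emph{Step 1: two functions whose coefficients differ only in a $\zeta$-invariant part.} Choose $r$ with $p^{-r}<\min\{\mu(a_0),\nu(a_0)\}$, and let $Z=V_{r+1}^{(p)}$. Let $\phi_0$ be the constant $a_0$. For $p^r$ nonzero indices $z$, let $\phi_z$ have distribution $\mu+p^{-r}(\mu-[a_0])$. For the remaining indices, let $\phi_z$ have distribution $\mu$. The concatenation $\psi$ has distribution $\mu$. Construct $\psi'$ from $\nu$ in the same way, with the same indices.

The means of the $\phi_z$ are $a_0$, $-p^{-r}a_0$ and $0$ in both constructions. Hence
\[
\Sigma(\psi)=C+E,\qquad\Sigma(\psi')=C+E',
\]
where $C$ comes from the means and $E,E'$ come from \eqref{eq:concat}. All three multisets are Galois invariant. Only indices $z\ne0$ contribute to $E$ and $E'$, so these two are also invariant under multiplication by $\zeta$.

By Parseval's identity, the sums of $v\bar v^\top$ over $E$ and over $E'$ agree. By inversion, $E$ generates the same $R[\zeta]$-module as the differences of points in the support of $\mu$. These differences generate the same module as the support itself, since $v=\sum_w\mu(w)(v-w)$. The same holds for $E'$ and $\nu$. So $E$ and $E'$ generate the same module.

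For $t\geq0$, let $\psi^{(t)}$ be obtained by first replacing each $\phi_z$, $z\ne0$, by the concatenation of $p^t$ copies of itself. It has distribution $\mu$, and \eqref{eq:concat} gives
\begin{equation}\label{eq:refine}
\Sigma(\psi^{(t)})=C+p^{2t}(p^{-t}*E).
\end{equation}

\emph{Step 2: converting $E$ into $E'$.} Choose $k\ge1$ with $p^k\ge\max\{|E|,|E'|\}$. Complete $p^{-k}E$ and $p^{-k}E'$ to distributions by adding mass at $0$. By Theorem \ref{thm:orbit}, these are the distributions of $\Theta$ and $\widehat\Theta$, up to powers of $\zeta$, for a function $\Theta$ on some $V_{2t}^{(p)}$.

Consider the $p^k$ functions $\zeta^jp^{-t}\Theta$, $0\le j<p^k$, together with the elements of $C$, each viewed as a function on a single point. Their nonzero values form exactly the multiset \eqref{eq:refine}. Apply Lemma \ref{lem:feed} to $\psi^{(t)}$ and these functions. With the resulting $\psi_x$, define
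\[
\Psi(x,y,y')=\psi_x(y)\quad(x\ne0),\qquad \Psi(0,y,y')=\psi(y').
\]
Then $\Psi$ has distribution $\mu$.

We compute its coefficients by transforming first in $(y,y')$ and then in $x$. Suppose that a function $\Xi$ is placed on an affine subspace $D\subset X$ with $0\notin D$. It contributes $Q^{-1}\zeta^jW_\Xi(w)$ with multiplicity $Q/(p|D|)$, for every $j\in\F_p$ and every frequency $w$ of $\Xi$. The Walsh transform of $p^{-t}\Theta$ is $\widehat\Theta$, and conjugating a function conjugates the multiset of its Walsh values. Put $C^\circ=p^{-1}\sum_{j\in\F_p}\zeta^j*C$, and abbreviate $Q(Q^{-1}*H)$ to $\{H\}$. Adding the contribution of $x=0$, we obtain
\[
\Sigma(\Psi)=\{C+E+(Q-1)(C^\circ+E')\}.
\]

Exchange the roles of $\mu$ and $\nu$, using $\widehat\Theta$ in place of $\Theta$. We may use the same $q$ and $X$ in both constructions. This gives a function $\Psi'$ with distribution $\nu$ and
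\[
\Sigma(\Psi')=\{C+E'+(Q-1)(C^\circ+E)\}.
\]

\emph{Step 3: matching.} Let $\Psi''$ be the concatenation of $Q$ copies of $\psi'$. It has distribution $\nu$, and by \eqref{eq:concat},
\[
\Sigma(\Psi'')=\{C+E'+(Q-1)(C^\circ+E')\}.
\]
Since $(Q-1)^2=1+Q(Q-2)$, the last three formulas give
\[
(Q-1)\Sigma(\Psi)=\Sigma(\Psi')+(Q-2)\Sigma(\Psi'').
\]
Lemma \ref{lem:match} applies with $M=Q-1$.
\end{proof}

We now characterize the matrices that can replace the identity in \eqref{eq:A}. A function is \emph{balanced} on a set if it takes all values of its codomain equally often there.

\begin{theorem}\label{thm:table}
Let $U$ be a rational matrix with rows and columns indexed by $V_s^{(p)}$. The following are equivalent.

(1) $U$ is orthogonal, its entries lie in $\mathbb{Z}[1/p]$, its row sums are $1$, and $U_{0,0}=1$.

(2) There are an even $n>0$, a subspace $Y\subset V_n^{(p)}$ of dimension $n/2$, and functions $F,G:V_n^{(p)}\to V_s^{(p)}$ with the following properties. The function $F$ is zero on $Y$ and balanced outside $Y$, the function $G$ is zero on $Y^\perp$ and balanced outside $Y^\perp$, and for all $u$ and $i$,
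\begin{equation}\label{eq:table}
\chi_u(D_{F,i})=p^{n-s}\delta_0(u)+p^{n/2}\big(U_{G(-u),i}-p^{-s}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $e_i$ be the standard basis vectors and $\mathbf 1$ the all-one vector. Put
\[
\omega_i=e_i-p^{-s}\mathbf 1,\qquad \omega'_j=U^\top e_j-p^{-s}\mathbf 1 .
\]
Let $\mu$ and $\nu$ give weight $p^{-s}$ to each $\omega_i$ and each $\omega'_j$, respectively. For $\varphi(x)=\omega_{F(x)}$, equation \eqref{eq:table} says that $\widehat\varphi(u)=\omega'_{G(u)}$. If the column sums of $U$ are $1$, then $\nu$ has mean zero and
\begin{equation}\label{eq:UU}
\sum_j\omega'_j\omega_j'^{\top}-\sum_i\omega_i\omega_i^\top=U^\top U-I.
\end{equation}

$(1)\Rightarrow(2)$: The column sums are $1$, so $\omega'_j=U^\top\omega_j$. These vectors are distinct, and $\omega'_0=\omega_0$. The $\omega_i$ generate the module of vectors over $R$ with sum zero, and $U^\top$ maps this module onto itself. By \eqref{eq:UU}, Theorem \ref{thm:exact} applies with $a_0=\omega_0$.

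$(2)\Rightarrow(1)$: Summing \eqref{eq:table} over $i$ shows that the row sums are $1$. Taking $u=0$ shows that $\omega'_0=\omega_0$. By inversion, $\sum_u\widehat\varphi(u)=p^{n/2}\omega_0$, which is exactly the contribution of $Y^\perp$. Hence $\sum_j\omega'_j=0$, and the column sums are $1$. Now $\varphi$ realizes $(\mu,\nu,\omega_0)$. By Theorem \ref{thm:exact} and \eqref{eq:UU}, $U$ is orthogonal with entries in $R$.
\end{proof}

\begin{remark}
The sets $\{0\}$ and $D_{F,i}\setminus\{0\}$ in Theorem \ref{thm:table} define a symmetric translation association scheme with $p^s$ classes. Indeed, their indicator functions span a space of dimension $p^s+1$. By \eqref{eq:table}, its Walsh transform is the algebra of all functions that are constant on each set $D_{G,j}\setminus\{0\}$. So the span is closed under convolution. The eigenmatrix of the scheme is read off from \eqref{eq:table}. The choice $U=I$ gives \eqref{eq:A} with $\varepsilon=1$, which is the amorphic case.
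\end{remark}

\begin{example}
Let $p=2$ and $s=3$, and number the cells $0,\dots,7$. Take $U=I-\frac12vv^\top$ with $v=(0,1,1,-1,-1,0,0,0)^\top$. A union of cells whose indices satisfy $\sum v_i=0$ has at most two nontrivial character values, so it is a partial difference set after $0$ is removed. The cell $D_{F,1}$ has the three nontrivial character values $-5\cdot2^{n/2-3}$, $-2^{n/2-3}$ and $3\cdot2^{n/2-3}$.
\end{example}

A partial difference set has two nontrivial character values. Theorem \ref{thm:exact} lets us prescribe any number of them.

\begin{corollary}\label{cor:codes}
Let $\rho\in R\cap(0,1)$. Let $\nu$ be a distribution on $R$ with mean $0$ and variance $\rho(1-\rho)$, whose support contains $-\rho$ and generates $R$ as an $R$-module. For infinitely many even $n$, there are an $\F_p^*$-invariant set $D\subset V_n^{(p)}\setminus\{0\}$ of size $\rho(p^n-p^{n/2})$ and a subspace $Y$ of dimension $n/2$ with the following property. The function $u\mapsto p^{-n/2}\chi_u(D)$ equals $-\rho$ on $Y^\perp\setminus\{0\}$ and has distribution $\nu$ outside $Y^\perp$.
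\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:exact} with $\mu=\rho[1-\rho]+(1-\rho)[-\rho]$ and $a_0=-\rho$. Take $D=\varphi^{-1}(1-\rho)$.
\end{proof}

In the projective code whose coordinates are the projective points of $D$, the word indexed by $u$ has weight $(|D|-\chi_u(D))/p$. So Corollary \ref{cor:codes} prescribes the whole weight distribution of this code.

\section{Conclusion}

We determined the permutations belonging to vectorial dual-bent functions for $p\le3$, and to those of $l$-form for all $p$ (Theorem \ref{thm:sigma}). We characterized joint Walsh distributions up to $p$-th roots of unity (Theorem \ref{thm:orbit} and Corollary \ref{cor:walsh}). For functions that are constant on a subspace of half dimension, we prescribed exact distributions and character tables (Theorems \ref{thm:exact} and \ref{thm:table}, Corollary \ref{cor:codes}).

Three questions are not settled here. The first is the least dimension in which a given permutation or matrix occurs. The second is which further permutations occur for $p\ge5$ when $F$ is not of $l$-form. The third is the analogue of Theorem \ref{thm:table} without the subspace $Y$, which would include the case $\varepsilon=-1$ of \eqref{eq:A}.

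\begin{thebibliography}{99}
\bibitem{Ag} S. Agievich, Bent rectangles, in \emph{Boolean Functions in Cryptology and Information Security}, IOS Press, 2008, pp. 3--22.
\bibitem{AKM} N. Anbar, T. Kalayc{\i} and W. Meidl, Amorphic association schemes from bent partitions, \emph{Discrete Math.}, vol. 347, 2024.
\bibitem{AKMO} N. Anbar, T. Kalayc{\i}, W. Meidl and F. \"Ozbudak, Vectorial dual-bent functions and association schemes, preprint, 2023.
\bibitem{AM} N. Anbar and W. Meidl, Bent partitions, \emph{Des. Codes Cryptogr.}, vol. 90, pp. 1081--1101, 2022.
\bibitem{CMP} A. \c{C}e\c{s}melio\u{g}lu, W. Meidl and A. Pott, Vectorial bent functions and their duals, \emph{Linear Algebra Appl.}, vol. 548, pp. 305--320, 2018.
\bibitem{HPZ} S. Hod\v{z}i\'c, E. Pasalic and W. G. Zhang, Generic constructions of 5-valued spectra Boolean functions, arXiv:1811.11245.
\bibitem{KP} A. Kholosha and M. Pal, General constructions of normal bent partitions related to vectorial dual-bent functions, arXiv:2610.03420.
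\bibitem{KSW} P. V. Kumar, R. A. Scholtz and L. R. Welch, Generalized bent functions and their properties, \emph{J. Combin. Theory Ser. A}, vol. 40, pp. 90--107, 1985.
\bibitem{Ro} M. Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.
\bibitem{WF} J. Wang and F.-W. Fu, New results on vectorial dual-bent functions and partial difference sets, \emph{Des. Codes Cryptogr.}, vol. 91, pp. 127--149, 2023.
\bibitem{WFW} J. Wang, F.-W. Fu and Y. Wei, Bent partitions, vectorial dual-bent functions and partial difference sets, arXiv:2301.00581.
\bibitem{WFWY} J. Wang, F.-W. Fu, Y. Wei and J. Yang, A further study of vectorial dual-bent functions, arXiv:2309.13395.
\bibitem{WWF} J. Wang, Y. Wei and F.-W. Fu, Further results on bent partitions, arXiv:2509.16911.
\bibitem{WWFLL} J. Wang, Y. Wei, F.-W. Fu, J. Li and F. Li, Constructions and characterizations of $s$-plateaued partitions, arXiv:2606.27776.
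\bibitem{Wi} R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory}, vol. 4, pp. 17--47, 1972.
\bibitem{Wu} Z. Wu, Fine difference structure and prime-power depth of bent partitions, arXiv:2608.28133.
\bibitem{ZLQ} Q. Zhang, K. Li and L. Qu, Balanced Boolean functions with few-valued Walsh spectra parameterized by $P(x^2+x)$, arXiv:2506.19521.
\end{thebibliography}

\end{document}
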